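\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\cK}{\mathcal K}
\newcommand{\Rplug}{\mathcal R^{\mathrm{plug}}_{n,m}}
\newcommand{\Rstar}{\mathcal R^{\star}_{n,m}}

\title{A Short Proof of the Minimax Rates for\\
Powered Sliced Wasserstein Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tran recently determined the minimax risk for estimating the $p$-th power of
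the Sliced Wasserstein distance from samples of sizes $n\le m$, under a
projected moment bound of order $r$. The rate is $n^{-(r-p)/r}$ for $p<r<2p$
and $n^{-1/2}$ for $r>2p$, and the plug-in estimator attains it. We give a
short, elementary proof of this theorem. Its main step is a deterministic
inequality on the line. It bounds the two-sample error of $\W_p^p$ by two
one-sample $\W_1$ errors for an auxiliary distribution that has a moment of
order $r/p$. Every $p$ thus reduces to $p=1$, in all moment regimes at once
and without peeling. We also recover Tran's results at $r=p$ and $r=2p$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and statistical question}

The Sliced Wasserstein distance $\SW_p$ compares two distributions on $\R^d$
through their one-dimensional projections, and it can be estimated at rates
that do not depend on $d$. For heavy-tailed distributions these rates depend
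on the number of finite moments. Tran \cite{Tran} found the exact dependence
for the functional $\SW_p^p$, apart from a logarithmic gap at one moment order.

For $p=1$ the upper bound is easy. If $P_n,Q_m$ are empirical versions of
distributions $P,Q$ on the line, then
\begin{equation}\label{eq:triangle}
|\W_1(P_n,Q_m)-\W_1(P,Q)|\le \W_1(P_n,P)+\W_1(Q_m,Q),
\end{equation}
and each term on the right is an integral of binomial deviations. For $p>1$
the cost $\W_p^p$ is not a metric, and most of the work in \cite{Tran} goes
into compensating for the loss of \eqref{eq:triangle}. We ask whether
\eqref{eq:triangle} has a substitute that is valid for every $p$ and loses
nothing in the moment assumption.

\subsection{Overview and main contributions}

Such a substitute exists, provided that $P$ and $Q$ on the right-hand side are
replaced by one distribution built from both. The rates proved below are all
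due to Tran. Our contribution is the proof.

\begin{itemize}
\item \textbf{A reduction to $p=1$.} Add the quantile functions of $P$ and
$Q$, insert a jump at $1/2$, and take the signed $p$-th power. This gives the
quantile function of a distribution $R$. The error of $\W_p^p(P_n,Q_m)$ is at
most a constant times the sum of two empirical $\W_1$ errors for $R$
(Proposition~\ref{prop:reduction}).
\item \textbf{One argument for all regimes.} After this reduction, the
position of the moment order $r$ relative to $2p$ only affects the evaluation
of an elementary integral. The two noncritical lower bounds likewise come from
one family of two-point distributions.
\end{itemize}

The only transport facts we use are the two classical formulas
\eqref{eq:quantile}. No convergence rate is quoted from elsewhere.
Table~\ref{tab:comparison} lists the steps that the reduction replaces.

\begin{table}[ht]
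\centering
\caption{Steps of the upper bound in \cite{Tran} for $p>1$. All are replaced
here by integrating the pointwise inequality of Lemma~\ref{lem:pointwise}.}
\label{tab:comparison}
\smallskip
\begin{tabularx}{\textwidth}{lXl}
\toprule
Range & Step & Place in \cite{Tran}\\
\midrule
$r>p$ & Decomposition into four quantile terms & Lemma 4.2\\
$r>2$ & Localized quantile estimate over three regions & Proposition 4.3\\
$r>2p$ & Infinite peeling & Lemma 4.5\\
$p<r<2p$ & Truncated peeling, with cases $r<2$, $r=2$, $r>2$ & Lemma 4.6\\
$r=2p$ & Peeling with exact tail masses & Lemma 4.8\\
\bottomrule
\end{tabularx}
\end{table}

\noindent\textbf{Notation.} The sample sizes satisfy $1\le n\le m$. The symbols
$\lesssim$, $\gtrsim$, $\asymp$ hide positive constants that depend only on
their subscripts, and never on $n,m,b$ or $d$. For a function $f$ on $(0,1)$,
$\|f\|_q$ is its $L^q$ norm, and its \emph{law} is the distribution of $f(U)$
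with $U$ uniform on $(0,1)$. The image of a measure $\alpha$ under $f$ is
$f_\#\alpha$. The signed power is $\phi(x)=\operatorname{sign}(x)|x|^p$.

\medskip
\noindent\textbf{Organization.} Section~\ref{sec:setting} fixes the
definitions, and Section~\ref{sec:results} discusses earlier work and states
the results. Sections~\ref{sec:upper} and~\ref{sec:noncritical} contain the
whole proof of the main theorem. Section~\ref{sec:critical} adds the lower
bounds at $r=2p$.

\section{Problem setting}\label{sec:setting}

\subsection{Wasserstein and Sliced Wasserstein distances}

Let $p\ge1$, and let $P,Q$ be distributions on $\R$ with finite $p$-th moments
and distribution functions $F_P,F_Q$. The cost $\W_p^p(P,Q)$ is the minimum of
$\E|X-Y|^p$ over all couplings of $X\sim P$ and $Y\sim Q$. Any nondecreasing
function on $(0,1)$ with law $P$ agrees almost everywhere with the quantile
function $F_P^{-1}(u)=\inf\{x:F_P(x)\ge u\}$. The classical formulas
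\cite[Section~2]{BL} can therefore be stated as follows: if $f,g$ are
nondecreasing with laws $P,Q$, then
\begin{equation}\label{eq:quantile}
\W_p^p(P,Q)=\int_0^1|f(u)-g(u)|^p\,du,
\qquad
\W_1(P,Q)=\int_\R|F_P(x)-F_Q(x)|\,dx .
\end{equation}

For a distribution $\mu$ on $\R^d$ and $\theta\in\Sph$, let $\mu^\theta$ be
the image of $\mu$ under $x\mapsto\langle x,\theta\rangle$. With $\sigma$ the
uniform distribution on the sphere $\Sph$, the functional of interest is
\[
\SW_p^p(\mu,\nu)=\int_{\Sph}\W_p^p(\mu^\theta,\nu^\theta)\,d\sigma(\theta).
\]

\subsection{Two-sample estimation problem and risks}

The data are $n$ draws from $\mu$ and $m$ draws from $\nu$, all independent,
with empirical measures $\widehat\mu_n$ and $\widehat\nu_m$. Over a class
$\mathcal C$, the plug-in risk and the minimax risk are
\begin{align*}
\Rplug(\mathcal C)&=\sup_{\mu,\nu\in\mathcal C}
\E\bigl|\SW_p^p(\widehat\mu_n,\widehat\nu_m)-\SW_p^p(\mu,\nu)\bigr|,\\
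\Rstar(\mathcal C)&=\inf_{\widehat T}\sup_{\mu,\nu\in\mathcal C}
\E\bigl|\widehat T-\SW_p^p(\mu,\nu)\bigr|.
\end{align*}
Here $\widehat T$ ranges over measurable functions of the data, so
$\Rstar\le\Rplug$.

\subsection{Projected moment classes}

Write $M_{\mu,r}(\theta)=\int|x|^r\,d\mu^\theta(x)$. For $r\ge p$ and $b>0$,
the class considered in \cite{MBW,Tran} is
\[
\cK_{p,r}(b)=\Bigl\{\mu:\ \int_{\Sph}M_{\mu,r}(\theta)^{p/r}\,
d\sigma(\theta)\le b\Bigr\}.
\]
For $\mu,\nu$ in this class, $M_{\mu,r}$ and $M_{\nu,r}$ are finite
$\sigma$-almost everywhere, and \eqref{eq:quantile} gives
$\SW_p^p(\mu,\nu)\le2^pb$.

\section{Related work and main results}\label{sec:results}

\subsection{Related work}

Fournier and Guillin \cite{FG} bounded the one-sample error
$\E\W_p^p(P_n,P)$ under moment assumptions, and Bobkov and Ledoux \cite{BL}
studied it in depth on the line. One of their tools
\cite[Proposition~7.14]{BL}, which goes back to \`Ebralidze, can be written as
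\begin{equation}\label{eq:ebralidze}
\W_p^p(P,Q)\le2^{p-1}\W_1(\phi_\#P,\phi_\#Q).
\end{equation}
Our use of the signed power comes from this inequality. It is enough to treat
the two-sample problem when $P=Q$, but it does not control the difference of
two costs when $P\ne Q$.

For compactly supported distributions, Nietert, Goldfeld, Sadhu and Kato
\cite[Proposition~1]{NGSK} obtained the rate $n^{-1/2}$ for $\SW_p^p$. In that
setting the cost is Lipschitz, so \eqref{eq:triangle} survives with $\W_p^p$
on the left and a constant depending on the support. Our reduction is an
analogue of this comparison for unbounded supports. The recent minimax results
of Kato and Wang \cite{KW}, for unsliced distances, also assume compact
support.

Manole, Balakrishnan and Wasserman \cite{MBW} worked with the classes
$\cK_{p,r}(b)$ and proved an upper bound of order $\sqrt{\log n/n}$ for
$r>2p$. Staudt and Hundrieser \cite{SH} developed a general method for
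transferring rates from bounded to unbounded spaces. As worked out in
\cite{Tran}, it gives $n^{-1/2}$ for $r>2p$, and misses the sharp exponent by
an arbitrarily small amount for $p<r\le2p$.

The closest work is that of Tran \cite{Tran}, whose upper bound rests on
weighted integrals of the empirical quantile error. Our proof does not estimate
such integrals. We do borrow two things from \cite{Tran}: the Cauchy--Schwarz
step in Lemma~\ref{lem:W1}, used there at the critical order, and the
lower-bound constructions, which Section~\ref{sec:lower} merges and shortens.

\subsection{Main results}

\begin{theorem}[{Tran \cite[Theorem~3.1]{Tran}}]\label{thm:main}
For $p\ge1$, $b>0$ and $r>p$ with $r\ne2p$,
\[
\Rplug(\cK_{p,r}(b))\asymp_{p,r}\Rstar(\cK_{p,r}(b))\asymp_{p,r}
b\begin{cases}n^{-(r-p)/r},&p<r<2p,\\ n^{-1/2},&r>2p.\end{cases}
\]
\end{theorem}

\begin{remark}[Distinct distributions and the endpoint $r=p$]
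For every $r\ge p$ we prove, using only pairs with $\mu\ne\nu$, that
\begin{equation}\label{eq:lower}
\Rstar(\cK_{p,r}(b))\ge\frac b{12}\max\bigl\{n^{-1/2},\,n^{-(r-p)/r}\bigr\}.
\end{equation}
So the rates are unchanged when the diagonal is removed, and the minimax risk
at $r=p$ is at least $b/12$. This recovers \cite[Remarks~3.2 and~3.3]{Tran}.
\end{remark}

\begin{proposition}[{Critical order; Tran \cite[Proposition~3.4]{Tran}}]
\label{prop:critical}
For $p\ge1$ and $b>0$,
\[
\Rplug(\cK_{p,2p}(b))\asymp_p b\sqrt{\frac{\log(n+1)}n},
\qquad
\Rstar(\cK_{p,2p}(b))\gtrsim_p b\,\frac{[\log(n+1)]^{1/4}}{\sqrt n}.
\]
\end{proposition}

We do not close the gap between these two rates. All the upper bounds follow
from the next statement, which to our knowledge is new. It involves no
randomness.

\begin{proposition}[Reduction to $\W_1$]\label{prop:reduction}
Let $1\le p\le r$, and let $P,Q$ be distributions on $\R$ with quantile
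functions $f,g\in L^r(0,1)$. There is a nondecreasing $\psi:(0,1)\to\R$, with
law $R$, such that
\begin{equation}\label{eq:moment}
\|\psi\|_{r/p}\le5^p\bigl(\|f\|_r+\|g\|_r\bigr)^p
\end{equation}
and, for all finitely supported probability measures $\alpha,\beta$ on
$(0,1)$,
\begin{equation}\label{eq:reduction}
\bigl|\W_p^p(f_\#\alpha,g_\#\beta)-\W_p^p(P,Q)\bigr|
\le p\,5^p\bigl[\W_1(\psi_\#\alpha,R)+\W_1(\psi_\#\beta,R)\bigr].
\end{equation}
\end{proposition}

\section{Upper-bound analysis}\label{sec:upper}

\subsection{Technical lemmas}

When the arguments of $f$ and $g$ are perturbed, the change in $|f-g|^p$
depends on the size of $f-g$ and on the increments of $f$ and $g$. The idea is
that a single monotone function $h$ dominates both.

\begin{lemma}[Pointwise comparison]\label{lem:pointwise}
Let $1\le p\le r$, and let $f,g\in L^r(0,1)$ be nondecreasing. There is a
nondecreasing $\psi$ satisfying \eqref{eq:moment} such that, for all
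$u,v,w\in(0,1)$,
\begin{equation}\label{eq:pointwise}
\bigl||f(v)-g(w)|^p-|f(u)-g(u)|^p\bigr|
\le p\,5^p\bigl(|\psi(v)-\psi(u)|+|\psi(w)-\psi(u)|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $K=\|f\|_r+\|g\|_r$ and
\[
h=\begin{cases}(f-2K)+(g-2K)&\text{on }(0,\tfrac12),\\
(f+2K)+(g+2K)&\text{on }[\tfrac12,1),\end{cases}
\qquad\qquad \psi=\phi\circ h .
\]
Then $\psi$ is nondecreasing and $\|\psi\|_{r/p}=\|h\|_r^p\le(5K)^p$.

By monotonicity, $|f|\ge|f(\frac12)|$ on one half of $(0,1)$. Hence
$|f(\frac12)|\le2\|f\|_1\le2K$, and similarly for $g$. The two brackets
defining $h$ are therefore both nonpositive on $(0,\frac12)$ and both
nonnegative on $[\frac12,1)$, so
\begin{equation}\label{eq:size}
|f(u)-g(u)|\le|h(u)|.
\end{equation}
Since $h$ is the sum of $f$, $g$ and a nondecreasing step function, we also
have
\begin{equation}\label{eq:increments}
|f(v)-f(u)|\le|h(v)-h(u)|,\qquad|g(w)-g(u)|\le|h(w)-h(u)|.
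\end{equation}

Let $z=h(u)$, let $x$ be whichever of $h(v),h(w)$ is farther from $z$, and let
$M=\max\{|x|,|z|\}$. Write $A=f(v)-g(w)$ and $B=f(u)-g(u)$. By
\eqref{eq:size} and \eqref{eq:increments}, $|B|\le M$ and
$|A-B|\le2|x-z|\le4M$. The mean value theorem gives
\[
\bigl||A|^p-|B|^p\bigr|\le2p\,(5M)^{p-1}|x-z|.
\]
Thus \eqref{eq:pointwise} follows from the standard inequality
\[
M^{p-1}|x-z|\le2\,|\phi(x)-\phi(z)|.
\]
To check it, use symmetry and homogeneity to reduce to $x=1$ and $|z|\le1$.
It then reads $1-z\le2(1-\phi(z))$. This holds for $z\ge0$ because
$\phi(z)\le z$, and for $z<0$ because $1-z\le2$ and $\phi(z)<0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Take $v=F_\alpha^{-1}(u)$ and $w=F_\beta^{-1}(u)$ in \eqref{eq:pointwise}, and
integrate over $u\in(0,1)$. The functions $f\circ F_\alpha^{-1}$,
$g\circ F_\beta^{-1}$, $\psi\circ F_\alpha^{-1}$, $\psi\circ F_\beta^{-1}$ are
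nondecreasing, with laws $f_\#\alpha$, $g_\#\beta$, $\psi_\#\alpha$,
$\psi_\#\beta$. By the first formula in \eqref{eq:quantile}, the four
resulting integrals are the four costs in \eqref{eq:reduction}.
\end{proof}

It remains to bound a one-sample $\W_1$ error. The bound is known
(\cite{FG} for $s\ne2$, \cite[Lemma~4.7]{Tran} for $s=2$), and we include its
short proof. For $s>1$, define the nonincreasing sequence
\[
\rho_n(s)=\begin{cases}n^{-(s-1)/s},&1<s<2,\\
\sqrt{\log(n+1)/n},&s=2,\\ n^{-1/2},&s>2.\end{cases}
\]

\begin{lemma}[Empirical $\W_1$ error]\label{lem:W1}
Let $s>1$, let $Z\sim R$ be real with $\E|Z|^s<\infty$, and let $R_n$ be the
empirical measure of $n$ independent copies of $Z$. Then
$\E\W_1(R_n,R)\lesssim_s(\E|Z|^s)^{1/s}\rho_n(s)$.
\end{lemma}

\begin{proof}
The case $Z=0$ is trivial, so by scaling assume $\E|Z|^s=1$. The tail
$H(x)=\mathbb P(|Z|\ge x)$ then satisfies
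$\int_0^\infty x^{s-1}H(x)\,dx=1/s\le1$.
The variable $F_{R_n}(x)$ is an average of $n$ independent Bernoulli variables
with mean $q=F_R(x)$, and $q(1-q)\le H(|x|)$. The triangle inequality and the
variance bound give
\[
\E|F_{R_n}(x)-F_R(x)|\le\min\Bigl\{2H(|x|),\sqrt{H(|x|)/n}\Bigr\}.
\]
Integrate this using \eqref{eq:quantile}, and split at $|x|=1$ and
$|x|=t:=n^{1/s}$:
\begin{align*}
\tfrac12\,\E\W_1(R_n,R)
&\le\frac1{\sqrt n}+\frac1{\sqrt n}\int_1^t\sqrt{H(x)}\,dx
+2\int_t^\infty H(x)\,dx\\
&\le\frac1{\sqrt n}+\frac1{\sqrt n}\Bigl(\int_1^tx^{1-s}\,dx\Bigr)^{1/2}
+2n^{-(s-1)/s}.
\end{align*}
We used Cauchy--Schwarz in the middle term and $1\le(x/t)^{s-1}$ in the last.
The remaining integral is at most $n^{2/s-1}/(2-s)$ if $s<2$, equals
$\frac12\log n$ if $s=2$, and is at most $1/(s-2)$ if $s>2$. In each case all
three terms are $\lesssim_s\rho_n(s)$.
\end{proof}

\subsection{All regimes $r>p$}

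\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main} and
Proposition~\ref{prop:critical}]
Let $\mu,\nu\in\cK_{p,r}(b)$, and fix $\theta$ with $M_{\mu,r}(\theta)$ and
$M_{\nu,r}(\theta)$ finite. The quantile functions $f,g$ of
$\mu^\theta,\nu^\theta$ satisfy $\|f\|_r^r=M_{\mu,r}(\theta)$ and
$\|g\|_r^r=M_{\nu,r}(\theta)$. Take $\psi$ and $R$ from
Proposition~\ref{prop:reduction}.

Let $\alpha,\beta$ be the empirical measures of independent uniform samples on
$(0,1)$ of sizes $n,m$. Then $(f_\#\alpha,g_\#\beta)$ has the same
distribution as $(\widehat\mu_n^\theta,\widehat\nu_m^\theta)$, while
$\psi_\#\alpha$ and $\psi_\#\beta$ are empirical measures of i.i.d.\ samples
from $R$. Take expectations in \eqref{eq:reduction} and apply
Lemma~\ref{lem:W1} with $s=r/p$. By \eqref{eq:moment} and $\rho_m\le\rho_n$,
\[
\E\bigl|\W_p^p(\widehat\mu_n^\theta,\widehat\nu_m^\theta)
-\W_p^p(\mu^\theta,\nu^\theta)\bigr|
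\lesssim_{p,r}
\bigl(M_{\mu,r}(\theta)^{p/r}+M_{\nu,r}(\theta)^{p/r}\bigr)\rho_n(r/p).
\]
Integration over $\theta$ gives
$\Rplug(\cK_{p,r}(b))\lesssim_{p,r}b\,\rho_n(r/p)$, which is the claimed bound
in each of the three regimes.
\end{proof}

\begin{remark}[Dependent samples]
As in \cite{Tran}, the upper bound allows the two i.i.d.\ samples to depend on
each other. If $X$ has distribution function $F$ and $\xi$ is an independent
uniform variable, then $U=F(X-)+\xi\,(F(X)-F(X-))$ is uniform and
$X=F^{-1}(U)$ almost surely \cite{Ru}. Applying this to every projected
observation produces $\alpha$ and $\beta$. Each term on the right of
\eqref{eq:reduction} involves only one of them.
\end{remark}

\section{Lower-bound analysis}\label{sec:lower}

Let $e_1$ be the first coordinate vector, and put
$\kappa=\int_{\Sph}|\langle e_1,\theta\rangle|^p\,d\sigma(\theta)>0$. For a
distribution $P$ on $\R$, let $\bar P$ be its image under $x\mapsto xe_1$.
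Projecting $\bar P$ on $\theta$ rescales $P$ by $\langle e_1,\theta\rangle$, so
\begin{equation}\label{eq:axis}
\SW_p^p(\bar P,\bar Q)=\kappa\W_p^p(P,Q),
\qquad
\bar P\in\cK_{p,r}(b)\iff\kappa\Bigl(\int|x|^r\,dP\Bigr)^{p/r}\le b.
\end{equation}

\subsection{The noncritical regimes and the endpoint $r=p$}
\label{sec:noncritical}

We use Le Cam's method \cite[Chapter~2]{Tsy} in the following form.

\begin{lemma}[Two-point bound]\label{lem:lecam}
Let $\mathsf P_0,\mathsf P_1$ be probability measures with a likelihood ratio
$\ell=d\mathsf P_1/d\mathsf P_0$ such that $\E_{\mathsf P_0}\ell^2\le2$. For
every statistic $\widehat T$ and all $T_0,T_1\in\R$,
\[
\max_{i=0,1}\E_{\mathsf P_i}|\widehat T-T_i|\ge\tfrac14|T_1-T_0|.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, the two expectations have sum at least
$|T_1-T_0|\,\E_{\mathsf P_0}\min\{1,\ell\}$. Since $\ell$ has mean $1$ and
variance at most $1$,
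$\E_{\mathsf P_0}\min\{1,\ell\}=1-\frac12\E_{\mathsf P_0}|\ell-1|\ge\frac12$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Fix $\lambda\in[\frac1{2n},\frac12]$, and put
$\eta=\frac12\sqrt{\lambda/n}<\lambda$. Define $a>0$ by
$\kappa a^p\lambda^{p/r}=b$, and let $P_t=(1-t)\delta_0+t\delta_a$. By
\eqref{eq:axis}, for $0\le t\le\lambda$,
\[
\bar P_t\in\cK_{p,r}(b),\qquad
\SW_p^p(\bar P_t,\delta_0)=b\lambda^{-p/r}t .
\]
Let $\mathsf P_0,\mathsf P_1$ be the distributions of the data under the pairs
$(\bar P_\lambda,\delta_0)$ and $(\bar P_{\lambda-\eta},\delta_0)$. Both pairs
lie off the diagonal, and
\[
\E_{\mathsf P_0}\ell^2=\Bigl(1+\frac{\eta^2}{\lambda(1-\lambda)}\Bigr)^n
\le\Bigl(1+\frac1{2n}\Bigr)^n\le2 .
\]
Lemma~\ref{lem:lecam} yields
\[
\Rstar(\cK_{p,r}(b))\ge\frac b4\,\lambda^{-p/r}\eta
=\frac b8\,\lambda^{1/2-p/r}\,n^{-1/2}.
\]
Since $8\sqrt2<12$, the choices $\lambda=\frac12$ and $\lambda=\frac1{2n}$
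give the two terms of \eqref{eq:lower}.
\end{proof}

Together with Section~\ref{sec:upper} and $\Rstar\le\Rplug$, this proves
Theorem~\ref{thm:main}.

\subsection{The critical regime $r=2p$}\label{sec:critical}

This subsection is needed only for Proposition~\ref{prop:critical}. It follows
the two multiscale arguments of \cite[Section~5.2]{Tran}, where the use of
random signs is credited to \cite{KBW}. One family of distributions serves for
both arguments and for every $n\ge1$.

Let $L$ be the integer with $4^{L-1}\le n<4^L$, so that $L\ge\log_4(n+1)$.
Define $a>0$ by $\kappa a^p\sqrt L=b$, and put
\[
z_j=a\,2^{j/(2p)}\quad(1\le j\le2L),
\qquad\tau=\tfrac12n^{-1/2}L^{-1/4}.
\]
Note that $2^L\tau\le1$. For $\varepsilon\in\{-1,1\}^L\cup\{0\}$, define
$Q_\varepsilon$ by
\[
Q_\varepsilon\{z_{2k-1}\}=\tfrac12\,4^{-k}(1-\varepsilon_k2^k\tau),\qquad
Q_\varepsilon\{z_{2k}\}=\tfrac12\,4^{-k}(1+\varepsilon_k2^k\tau)
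\qquad(1\le k\le L),
\]
with the remaining mass at $0$. Its moment of order $2p$ is at most
$\sum_k4^{-k}z_{2k}^{2p}=La^{2p}$, so $\bar Q_\varepsilon\in\cK_{p,2p}(b)$ by
\eqref{eq:axis}. With $c_p=(1-2^{-1/(2p)})^p$, the gaps
$\Delta_k=z_{2k}-z_{2k-1}$ satisfy
\begin{equation}\label{eq:gaps}
\kappa\Delta_k^p=c_p\,b\,2^k/\sqrt L .
\end{equation}

\begin{proof}[Proof of the plug-in lower bound]
Take $\mu=\nu=\bar Q_0$. Let $I_k=[z_{2k},\infty)$ and $q_k=Q_0(I_k)$, so that
$\frac124^{-k}\le q_k\le\frac13$. Since $t\mapsto t^p$ is superadditive on
$[0,\infty)$, all $x,y$ in the support of $Q_0$ satisfy
\[
|x-y|^p\ge\sum_{k=1}^L\Delta_k^p\,
\bigl|\mathbf 1_{I_k}(x)-\mathbf 1_{I_k}(y)\bigr|.
\]
Integrate this against an optimal coupling of the two empirical measures, and
apply Jensen's inequality to the second sample. By \eqref{eq:axis} and
\eqref{eq:gaps},
\[
\E\SW_p^p(\widehat\mu_n,\widehat\nu_m)
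\ge\frac{c_pb}{n\sqrt L}\sum_{k=1}^L2^k\,\E|\xi_k|,
\]
where $\xi_k$ is a centered $\operatorname{Binomial}(n,q_k)$ variable. Its
variance satisfies $v_k\ge n4^{-k}/3\ge1/12$, so
$\E\xi_k^4\le3v_k^2+v_k\le15v_k^2$. H\"older's inequality gives
\[
\E|\xi_k|\ge v_k^{3/2}(\E\xi_k^4)^{-1/2}\ge2^{-k}\sqrt{n/45}.
\]
As $\SW_p^p(\mu,\nu)=0$, the plug-in risk is at least $c_pb\sqrt{L/(45n)}$.
\end{proof}

\begin{proof}[Proof of the minimax lower bound]
For $\varepsilon\in\{-1,1\}^L$, the quantile functions of $Q_\varepsilon$ and
$Q_0$ differ only on $L$ disjoint intervals. The $k$-th has length
$2^{-k}\tau/2$, and the difference on it is $\pm\Delta_k$. By
\eqref{eq:axis} and \eqref{eq:gaps},
\[
T_1:=\SW_p^p(\bar Q_\varepsilon,\bar Q_0)
=\tfrac12c_pb\,\tau\sqrt L=\tfrac14c_pb\,L^{1/4}n^{-1/2},
\]
whatever the signs. Let $\mathsf P_0$ be the distribution of the data under
$(\bar Q_0,\bar Q_0)$, and let $\mathsf P_1$ be the average over
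$\varepsilon\in\{-1,1\}^L$ of their distributions under
$(\bar Q_\varepsilon,\bar Q_0)$. Summing over the support of $Q_0$ gives
\[
0\le\sum_z\frac{Q_\varepsilon\{z\}\,Q_{\varepsilon'}\{z\}}{Q_0\{z\}}
=1+\tau^2\langle\varepsilon,\varepsilon'\rangle .
\]
Hence, for independent uniform sign vectors $\varepsilon,\varepsilon'$,
\[
\E_{\mathsf P_0}\ell^2
=\E\bigl(1+\tau^2\langle\varepsilon,\varepsilon'\rangle\bigr)^n
\le\cosh(n\tau^2)^L\le e^{Ln^2\tau^4/2}=e^{1/32}\le2 .
\]
The worst-case risk of an estimator $\widehat T$ is at least
$\E_{\mathsf P_0}|\widehat T|$, and also at least the average risk
$\E_{\mathsf P_1}|\widehat T-T_1|$. Lemma~\ref{lem:lecam} with $T_0=0$ gives
$\Rstar(\cK_{p,2p}(b))\ge T_1/4$, which finishes the proof of
Proposition~\ref{prop:critical}.
\end{proof}

\end{document}
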